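\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\torso}[2]{#1\langle #2\rangle}
\DeclareMathOperator{\bin}{bin}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}

\title{\MakeUppercase{Optimal adjacency labelling for topological-minor-closed graph classes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\G$ be a proper class of graphs closed under topological minors, and suppose that $\Delta\ge3$ is the largest integer such that $\G$ contains all graphs of maximum degree $\Delta$. We show that $\G$ has adjacency labels of $\frac{\Delta}{2}\log_2 n+O(1)$ bits, and hence induced-universal graphs with $O(n^{\Delta/2})$ vertices. We also construct subgraph-universal graphs with $O(n^{2-2/\Delta})$ edges. All three bounds are optimal up to the implied constants. Every other proper topological-minor-closed class excludes a minor, and there Dujmovi\'c et al.\ (2026) obtained $n^{1+o(1)}$ vertices and edges. Both exponents are therefore determined for every proper topological-minor-closed class. The results extend the theorems of Alon and Nenadov and of Alon and Capalbo on bounded-degree graphs. They rest on a version of the Grohe--Marx structure theorem with the best possible degree bound.
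\end{abstract}

\section{Introduction}

An \emph{$f(n)$-bit adjacency labelling scheme} for a graph class $\G$ is a function $A$, the \emph{adjacency tester}, with the following property. The vertices of each $n$-vertex graph $G\in\G$ can be given distinct binary strings $\ell(v)$ of length at most $f(n)$ so that
\[
A(\ell(u),\ell(v))=1\quad\text{if and only if}\quad uv\in E(G).
\]

A graph $H$ is a \emph{topological minor} of $G$ if some subgraph of $G$ is a subdivision of $H$. A class is \emph{topological-minor-closed} if it contains all topological minors of its members, and \emph{proper} if it omits some graph. This family includes the minor-closed classes, the immersion-closed classes, and the graphs of bounded maximum degree.

A proper topological-minor-closed class $\G$ is of one of two kinds. If it omits a graph of maximum degree at most $3$, then it excludes that graph as a minor. In this case Dujmovi\'c, Gavoille, Joret, Micek, Morin and Wood~\cite{DGJa} give labels of $(1+o(1))\log n$ bits, where logarithms are binary. Otherwise there is a largest integer $\Delta\ge3$ such that $\G$ contains every graph of maximum degree at most $\Delta$. We call $\Delta$ the \emph{degree threshold} of $\G$. We prove that this number alone determines the optimal label length, up to an additive constant.

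\begin{thm}\label{main}
Every proper topological-minor-closed class with degree threshold $\Delta\ge3$ admits a $\bigl(\frac{\Delta}{2}\log n+O(1)\bigr)$-bit adjacency labelling scheme.
\end{thm}

Taking the possible labels as vertices, and letting the tester define the edges, gives the following.

\begin{cor}\label{induced}
For every such class $\G$ and every $n$, some graph with $O(n^{\Delta/2})$ vertices contains every $n$-vertex graph in $\G$ as an induced subgraph.
\end{cor}

The same methods settle the other classical universality problem for these classes.

\begin{thm}\label{sparse}
For every such class $\G$ and every $n$, some graph with $O(n^{2-2/\Delta})$ edges contains every $n$-vertex graph in $\G$ as a subgraph.
\end{thm}

The implied constants depend only on $\G$. All three results are tight, since the graphs of maximum degree $\Delta$ already require $\Omega(n^{\Delta/2})$ vertices~\cite{Butler} and $\Omega(n^{2-2/\Delta})$ edges~\cite{ACKRRS}, respectively.

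For example, if $H$ has maximum degree $d\ge4$, then the optimal label length for graphs with no subdivision of $H$ is $\frac{d-1}{2}\log n\pm O(1)$. For graphs with no $K_t$-subdivision, or no $K_t$-immersion, where $t\ge5$, it is $\frac{t-2}{2}\log n\pm O(1)$. Together with~\cite{DGJa}, Corollary~\ref{induced} shows that the smallest induced-universal graphs of any infinite proper topological-minor-closed class have $n^{c+o(1)}$ vertices for some $c\in\{1,\frac32,2,\frac52,\dots\}$.

\subsection{State of the Art}

Adjacency labelling goes back to Kannan, Naor and Rudich~\cite{KNR} and Muller~\cite{Muller}. Two lines of work on sparse classes meet in Theorem~\ref{main}.

The first concerns excluded minors. Forests have labels of $\log n+O(1)$ bits, by Alstrup, Dahlgaard and Knudsen~\cite{ADK}. Labels of $(1+o(1))\log n$ bits were obtained for bounded treewidth by Gavoille and Labourel~\cite{GL}, for planar graphs by Dujmovi\'c et al.~\cite{DEG} following Bonamy, Gavoille and Pilipczuk~\cite{BGP}, and for all proper minor-closed classes in~\cite{DGJa}. Rotbart~\cite{Rot1,Rot2} has since improved the lower-order terms for bounded treewidth and for planar graphs. The full version~\cite{DGJb} of~\cite{DGJa} shows that the universal graph can also be taken to have $n^{1+o(1)}$ edges.

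The second concerns graphs of maximum degree $\Delta$. Induced-universal graphs with $O(n^{\Delta/2})$ vertices were constructed by Butler~\cite{Butler} for even $\Delta$, and by Alon and Nenadov~\cite{AN} for all $\Delta$. Subgraph-universal graphs with $O(n^{2-2/\Delta})$ edges are due to Alon and Capalbo~\cite{AC08}. These theorems are the cases of Corollary~\ref{induced} and Theorem~\ref{sparse} in which the excluded topological minor is the star $K_{1,\Delta+1}$.

For a general excluded topological minor, the only earlier bounds we know of use sparsity alone. Graphs of arboricity $a$ have labels of $a\log n+O(1)$ bits~\cite{ADK}. For graphs with no $K_t$-subdivision the maximum arboricity is $\Theta(t^2)$~\cite{BT,KS}, so the leading constant was quadratic in $t$. For $t=5$ it was $3$, by Mader's theorem~\cite{Mader}, whereas the correct value is $\frac32$. Similarly, the bounds in terms of degeneracy or density~\cite{ABL,ADJ} give subgraph-universal graphs with $n^{2-1/\Theta(t^2)}$ edges.

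Theorem~\ref{main} says that the counting lower bound is attained. This cannot be extended to all subgraph-closed classes. For every $s$, Bonnet et al.~\cite{BDSZZ} construct such a class with only exponentially many unlabelled graphs that requires more than $s\log n$ bits.

\subsection{Setup and Proof Overview}

Graphs are finite and simple, and $\Delta\ge3$ is fixed throughout. For $P\subseteq V(G)$, let $N(P)=N_G(P)$ be the set of vertices outside $P$ with a neighbour in $P$, and let $N[P]=P\cup N(P)$. We identify components with their vertex sets. Cliques may be empty.

In a tree-decomposition $(T,(B_x\mid x\in V(T)))$, the \emph{adhesion} of an edge $xy$ of $T$ is $B_x\cap B_y$, and the \emph{adhesion-width} is the largest size of an adhesion. The \emph{torso} at $x$ is $G[B_x]$ with every adhesion at $x$ made into a clique. If $T$ is rooted, the \emph{home} of a vertex is the highest node whose bag contains it. For $C\subseteq V(G)$, let $\torso{G}{C}$ be $G[C]$ with $N(D)$ made into a clique for every component $D$ of $G-C$.

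The \emph{quotient} of a graph by a vertex partition has the parts as vertices, two being adjacent if an edge joins them. We use three classes.
\begin{itemize}[nosep]
\item $\M_k$ is the class of graphs with no $K_k$ minor.
\item $\B_{\Delta,k}$ is the class of graphs with a partition into parts of size at most $k$ whose quotient has maximum degree at most $\Delta$. These are the subgraphs of $F\boxtimes K_k$ with $F$ of maximum degree at most $\Delta$.
\item $\D_{\Delta,k}$ is the class of graphs with a tree-decomposition of adhesion-width at most $k$ in which every torso belongs to $\M_k\cup\B_{\Delta,k}$ after deleting at most $k$ vertices.
\end{itemize}
All three are closed under subgraphs and disjoint unions.

\paragraph{The right degree:}
Grohe and Marx~\cite{GM} decompose graphs that exclude a topological minor into torsos that either exclude a minor or have almost bounded degree; see also~\cite{Dvorak,EW}. Their degree bound is large, and for us it would enter the exponent. Liu and Thomas~\cite{LT} obtain a sharp statement, in terms of separations of order at most $\Delta$, but it is relative to a single tangle. We prove a global theorem in which the degree is sharp after contracting sets of bounded size.

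\begin{thm}\label{structure}
For every graph $H$ of maximum degree at most $\Delta+1$ there is an integer $k$ such that every graph with no subdivision of $H$ belongs to $\D_{\Delta,k}$.
\end{thm}

A class with degree threshold $\Delta$ omits some graph of maximum degree $\Delta+1$. Hence Theorems~\ref{main} and~\ref{sparse} follow from Theorem~\ref{structure} and the next result.

\begin{thm}\label{technical}
For every $k$, the class $\D_{\Delta,k}$ has
\begin{enumerate}[nosep,label=\rm(\alph*)]
\item a $\bigl(\frac{\Delta}{2}\log n+O(1)\bigr)$-bit adjacency labelling scheme, and
\item subgraph-universal graphs with $O(n^{2-2/\Delta})$ edges.
\end{enumerate}
\end{thm}

\paragraph{Two exponents:}
To prove (a), we delete a few bags and recurse on the remaining components. As in~\cite{DGJa}, a vertex of a component $D$ stores a label for the clique $N(D)$, and larger components get shorter clique labels. Each step of the recursion wastes some bits, and we can afford only $O(1)$ in total. We arrange that vertex labels have leading constant $\Delta/2$ while clique labels have a strictly smaller one. The difference pays for the waste.

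\paragraph{Words for bounded-degree graphs:}
Following~\cite{AC08,AN}, each vertex of a bounded-degree graph receives $\Delta$ words, and adjacent vertices nearly share two of them. We need a weighted version in which heavy vertices have short words. We choose the words one bit at a time using the Beck--Fiala theorem, which replaces the expanders of~\cite{AC08,AN}. After a further contraction, every clique can be described by only $\Delta-1$ words. This gives the smaller constant.

\subsection{Paper Organization}

Section~\ref{blocks} collects known tools and two short lemmas. Section~\ref{secstructure} proves Theorem~\ref{structure}, and Section~\ref{secwords} constructs the words. Sections~\ref{seclabels} and~\ref{secsparse} prove the two parts of Theorem~\ref{technical}. Section~\ref{discussion} discusses the limits of the method.

\section{Building blocks}\label{blocks}

\subsection{Multipart Labels}

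For a binary string $s$, let $\langle s\rangle$ be $s$ preceded by the Elias code of $|s|+1$. This encoding is self-delimiting, and
\begin{equation}\label{elias}
|\langle s\rangle|\le |s|+2\log(|s|+1)+1 .
\end{equation}
A positive integer $r$ is written as its binary expansion $\bin(r)$, of length at most $\log r+1$. Every field of a label is encoded as in~\eqref{elias}, except possibly the last, whose length can be read from the length of the label.

\subsection{Known Results}

\begin{lem}[Alon and Capalbo~\cite{AC07}; see {\cite[Section~3.2]{AN}}]\label{thin}
Every graph $F$ of maximum degree at most $\Delta$ has spanning subgraphs $F_1,\dots,F_\Delta$ such that each edge of $F$ lies in exactly two of them, and each $F_i$ has a vertex ordering in which adjacent vertices are at most four places apart.
\end{lem}

\begin{lem}[Beck and Fiala~\cite{BF}]\label{bf}
If every column of a real matrix $M$ has $\ell_1$-norm at most $\tau$, then $\|M\sigma\|_\infty\le2\tau$ for some vector $\sigma$ with entries $\pm1$.
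\end{lem}

A \emph{model of order $r$} is a family of $r$ non-empty, disjoint, connected, pairwise adjacent vertex sets, called \emph{branch sets}. It is \emph{rooted at $S$} if $r=|S|$ and each branch set contains exactly one vertex of $S$.

\begin{lem}[Robertson and Seymour~\cite{RS}; see~\cite{EW} for the rooted form]\label{rooted}
Let $S\subseteq V(G)$, and let $G-S$ have a model of order at least $2|S|$. If $|N_G(Q)|\ge|S|$ for every $Q\subseteq V(G)\setminus S$ that contains a branch set, then $G$ has a model rooted at $S$.
\end{lem}

The next lemma is the standard bound on the number of important separators, applied between $S$ and a new vertex with neighbourhood $W$.

\begin{lem}[Marx~\cite{Marx}; Chen, Liu and Lu~\cite{CLL}]\label{important}
Let $S,W\subseteq V(G)$ and $q\ge0$. Consider the sets $R$ such that $S\subseteq R\subseteq V(G)\setminus W$, every component of $G[R]$ meets $S$, and $|N(R)|\le q$. At most $4^q$ of these sets are inclusion-maximal.
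\end{lem}

We use two results on excluded minors. The first is the existence of efficient weighted mixed labelling schemes.

\begin{thm}[{\cite[Section~3]{DGJa}}]\label{mixed}
For all $k$ and $\varepsilon>0$ there are functions $A,I$ and a constant $\lambda$ with the following property. Let $G^+\in\M_k$ have $n\ge1$ vertices, let $G$ be a spanning subgraph of $G^+$, let $\psi\colon V(G)\to\mathbb R^+$ have sum $\Psi$, and put $g=\varepsilon\log n+\lambda$. Then there are distinct labels $\mu(v)$ for the vertices, labels $\mu(K)$ for the non-empty cliques of $G^+$, and strings $\kappa(K,u)$ for $u\in K$, such that:
\begin{enumerate}[nosep,label=\rm(\roman*)]
\item $A(\mu(u),\mu(v))=1$ if and only if $uv\in E(G)$;
\item $I(\mu(K),\kappa(K,u),\mu(v))=1$ if and only if $u=v$;
\item $|\mu(v)|\le\log(\Psi/\psi(v))+g$, \ $|\mu(K)|\le\log(\Psi/\min_{v\in K}\psi(v))+g$, \ and $|\kappa(K,u)|\le g$.
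\end{enumerate}
\end{thm}

\begin{thm}[\cite{DGJb}]\label{minorsparse}
For fixed $k$, some graph with $n^{1+o(1)}$ vertices and edges contains every graph in $\M_k$ with at most $n$ vertices as a subgraph.
\end{thm}

\subsection{Small Sets with Few Neighbours}

\begin{lem}\label{merge}
If every vertex $v$ of a graph $J$ lies in a set $P_v$ with $|P_v|\le m$ and $|N(P_v)|\le\Delta$, then $J\in\B_{\Delta,m}$.
\end{lem}

\begin{proof}
Consider partitions of $V(J)$ into connected parts of size at most $m$ in which every non-singleton part has degree at most $\Delta$ in the quotient. The partition into singletons is one. Choose one with the fewest parts, and suppose that some part $\{v\}$ has degree greater than $\Delta$.

Restrict the quotient to the parts contained in $P_v$, and let $Q$ be the union of the parts in the component of $\{v\}$. Any other part adjacent to $Q$ is connected, meets $N[P_v]$, and is not contained in $P_v$. It therefore meets $N(P_v)$. So at most $\Delta$ parts are adjacent to $Q$, and in particular $Q\neq\{v\}$. Making $Q$ a single part reduces the number of parts and does not increase the degree of any other part. This is a contradiction.
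\end{proof}

\subsection{Separators with Simple Torsos}

Fix $k$. Let $\A_a$ be the class of graphs $J$ that have a set $Z$ of at most $a$ vertices such that $J-Z$ is the disjoint union of a graph in $\M_k$ and a graph in $\B_{\Delta,k}$. In the next lemma it is important that the bound $2k$ does not depend on $\beta$.

\begin{lem}\label{separator}
Let $\beta>1$, and let $G\in\D_{\Delta,k}$ have $n\ge1$ vertices. There is a set $C\subseteq V(G)$ such that $\torso{G}{C}\in\A_{6k\beta}$, and every component $D$ of $G-C$ has $|D|\le n/\beta$ and $|N(D)|\le2k$.
\end{lem}

\begin{proof}
Root the tree $T$ of the decomposition. While the remaining tree contains the homes of more than $n/\beta$ vertices, select a deepest node whose remaining subtree does so, and delete that subtree. At least one and fewer than $\beta$ nodes are selected. Let $S$ be their closure under lowest common ancestors. Then $|S|<2\beta$. Each component of $T-S$ contains the homes of at most $n/\beta$ vertices, and is joined to $S$ by at most two edges.

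Let $C=\bigcup_{x\in S}B_x$, and let $D$ be a component of $G-C$. The nodes whose bags meet $D$ lie in one component $T_D$ of $T-S$. Hence $|D|\le n/\beta$. Moreover $N(D)$ is covered by the adhesions of the edges from $T_D$ to $S$, so $|N(D)|\le2k$.

Call an edge of $T$ \emph{critical} if it has an end in $S$ and lies on a path between two nodes of $S$. Replacing each component of $T-S$ with two neighbours in $S$ by an edge, and deleting the other components, gives a tree on $S$. So there are fewer than $4\beta$ critical edges. Let $Z$ consist of their adhesions and of the at most $k$ exceptional vertices of each torso at a node of $S$. Then $|Z|\le6k\beta$.

The sets $B_x\setminus Z$ with $x\in S$ are pairwise disjoint and non-adjacent. Each $N(D)$ lies either in $Z$ or in a single adhesion at a node of $S$. Thus $\torso{G}{C}-Z$ is a subgraph of a disjoint union of graphs in $\M_k\cup\B_{\Delta,k}$.
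\end{proof}

\section{A Sharp Structure Theorem -- Proof of Theorem~\ref{structure}}\label{secstructure}

Fix $H$, and put $h=|V(H)|$, $d=\Delta+1$ and
\[
p=(d+1)h,\quad \zeta=h+3p^2\,2^h4^p,\quad \theta=\zeta+\Delta+1,\quad m=\Delta^2 4^{\theta+\Delta},\quad k_0=(p+2)\theta+m .
\]
We follow the recursive framework of~\cite{GM}. One step of the recursion is given by the following lemma.

\begin{lem}\label{local}
Let $G$ have no subdivision of $H$, and let $X\subseteq V(G)$ with $|X|=k_0$. There are sets $Z\subseteq C\subseteq V(G)$ with $|Z|<\theta$ such that $\torso{G}{C}-Z\in\M_{3p}\cup\B_{\Delta,m}$, and
\begin{equation}\label{progress}
|N(D)|+|D\cap X|<k_0\quad\text{for every component $D$ of $G-C$.}
\end{equation}
\end{lem}

Write $V=V(G)$, and call a set \emph{light} if it contains fewer than $\theta$ vertices of $X$. Suppose that some set $P$ has $|N(P)|<\theta$ and that neither $P$ nor $V\setminus P$ is light. Then $Z=C=N(P)$ satisfies the lemma, since every component of $G-C$ misses at least $\theta$ vertices of $X$. So we may assume that
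\begin{equation}\label{solid}
\text{if $|N(P)|<\theta$, then $P$ or $V\setminus P$ is light.}
\end{equation}
Call a model of order $3p$ \emph{central} if no light set with fewer than $p$ neighbours contains one of its branch sets. The next two subsections prove Lemma~\ref{local}, according to whether a central model exists.

\subsection{Graphs with No Central Model}

This case is essentially due to Grohe and Marx~\cite{GM}, and we include a short proof. Call $C\subseteq V$ \emph{good} if
\begin{enumerate}[nosep,label=(G\arabic*)]
\item every component of $G-C$ is light and has fewer than $p$ neighbours; and
\item there are disjoint connected sets $M_v\ni v$ in $G$, one for each $v\in C$, such that $M_u$ and $M_v$ are adjacent whenever $uv$ is an edge of $\torso{G}{C}$.
\end{enumerate}
The set $V$ is good. Let $C$ be a minimal good set, and let $J=\torso{G}{C}$. Since (G1) implies~\eqref{progress}, it suffices to show that $J\in\M_{3p}$.

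Suppose that $B_1,\dots,B_{3p}$ is a model in $J$. The sets $\bigcup_{v\in B_i}M_v$ form a model in $G$, so one of them lies in a light set $P$ with $|N(P)|<p$. Let $P'=\{v\in C: M_v\subseteq P\}$, and note that $P'\subseteq P$. If $u\in N_J(P')$, then $M_u$ meets $N(P)$. Hence $|N_J(P')|<p$.

Among the subsets $Q$ of $P'$ that contain some $B_i$, choose one for which $S=N_J(Q)$ is smallest. Then $|S|<p$. At least $2p$ branch sets avoid $S$, and they all lie in $Q$. By the minimality of $|S|$ and Lemma~\ref{rooted}, the graph $J[Q\cup S]$ has a model rooted at $S$.

We claim that $C'=C\setminus Q$ is good. Let $\hat Q$ be the union of $Q$ and the components of $G-C$ that have a neighbour in $Q$. Then $N_G(\hat Q)=S$. Each component of $G-C'$ is either a component of $G-C$ with no neighbour in $Q$, or a subset of $\hat Q$ whose neighbours all lie in $S$. So $\torso{G}{C'}$ is a subgraph of the graph obtained from $J-Q$ by making $S$ a clique. To obtain (G2), replace $M_v$, for each $v\in S$, by the union of the sets $M_u$ over all $u$ in the branch set rooted at $v$.

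For (G1), note that each component of $G-C$ with a neighbour in $Q$ lies in $P$ or meets $N(P)$. So $\hat Q$ is covered by at most $p$ light sets. Since $|X|\ge(p+1)\theta$, the set $V\setminus\hat Q$ is not light. By~\eqref{solid}, $\hat Q$ is light. Thus $C'$ is good, contradicting the minimality of $C$.

\subsection{Graphs with a Central Model}

Let $B_1,\dots,B_{3p}$ be a central model. We first observe that
\begin{equation}\label{remote}
\text{if $|N(P)|<p$ and $P\cap N[B_i]=\emptyset$ for some $i$, then $P$ is light.}
\end{equation}
Indeed, $V\setminus N[P]$ contains $B_i$ and has fewer than $p$ neighbours, so it is not light, and~\eqref{solid} applies.

The next lemma is a variant of a result of Liu and Thomas~\cite{LT}. Its proof uses important separators and copies of branch vertices, in the manner of Marx's work on spiders and of~\cite{GM}.

\begin{lem}\label{hidden}
There is a set $Z$ with $|Z|\le\zeta$ such that every vertex of $G-Z$ lies in a connected light set $P\subseteq V\setminus Z$ with $|N(P)\setminus Z|\le\Delta$.
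\end{lem}

\begin{proof}
Call $U\subseteq V$ \emph{free} if every $Q\subseteq V\setminus U$ that contains a branch set satisfies
\[
|N(Q)\setminus U|\ge d\,|U\setminus N(Q)| .
\]
Suppose that $U$ is free and $|U|=h$. Replace each $u\in U$ by $d$ copies with neighbourhood $N(u)\setminus U$, and let $S$ be the set of all $dh$ copies. At least $3p-h\ge2dh$ branch sets avoid $U$. In the new graph, a set $Q$ as above has $|N(Q)\setminus U|+d|N(Q)\cap U|\ge dh$ neighbours. So Lemma~\ref{rooted} gives a model rooted at $S$. Identify $V(H)$ with $U$, and give each edge of $H$ its own copy of each of its ends. Join these two copies by a path inside their two branch sets. The paths form a subdivision of $H$ in $G$, a contradiction.

The empty set is free. Hence there is a free set $U$ with $|U|<h$ such that $U\cup\{v\}$ is not free for any $v\notin U$. For each $U'\subseteq U$ and each $i$, apply Lemma~\ref{important} with $S=U'$, $W=N[B_i]$ and $q=p-1$. Let $Z$ be the union of $U$ and the neighbourhoods of all the resulting maximal sets. Then $|Z|\le\zeta$.

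Let $v\notin Z$. Let $Q\supseteq B_i$ witness that $U\cup\{v\}$ is not free, and put $U'=U\setminus N(Q)$. Then
\begin{equation}\label{notfree}
|N(Q)\setminus U|\le
\begin{cases} d|U'| & \text{if $v\in N(Q)$,}\\ d|U'|+\Delta & \text{otherwise.}\end{cases}
\end{equation}
In particular $|N(Q)|<p$. Let $R$ be the union of the components of $G-N(Q)$ that meet $U'$. Then $R\cap N[Q]=\emptyset$ and $N(R)\subseteq N(Q)$. So $R$ is contained in one of the maximal sets $R^*$ used to define $Z$.

The set $Q'=V\setminus(U\cup N[R])$ contains $Q$ and has no neighbour in $R\supseteq U'$. Since $U$ is free,
\[
|N(R)\setminus U|\ge|N(Q')\setminus U|\ge d|U'| .
\]
Let $Y=N(Q)\setminus(U\cup N(R))$. By~\eqref{notfree}, $|Y|\le\Delta$, and $Y$ is empty if $v\in N(Q)$. Thus $v\notin Y$. Let $P$ be the component of $G-(Z\cup Y)$ containing $v$, so that $N(P)\setminus Z\subseteq Y$.

If $P$ meets $N(R)$, then it meets $N[R^*]$ and avoids $N(R^*)$, so $P\subseteq R^*$. Otherwise $P$ avoids $N(Q)$, and since $v\notin Q$ we have $P\subseteq V\setminus N[Q]$. Both $R^*$ and $V\setminus N[Q]$ are light by~\eqref{remote}. Hence $P$ is light.
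\end{proof}

The sets provided by Lemma~\ref{hidden} may cross. We do not uncross them; instead we cut along the boundaries of all the maximal ones. Let $G_0=G-Z$, and write $N_0$ for neighbourhoods in $G_0$. Let $\mathcal P$ be the family of inclusion-maximal connected light sets $P\subseteq V(G_0)$ with $|N_0(P)|\le\Delta$. By Lemma~\ref{hidden}, $\mathcal P$ covers $V(G_0)$. Put
\[
C_0=\bigcup_{P\in\mathcal P}N_0(P)\qquad\text{and}\qquad C=C_0\cup Z .
\]

\paragraph{Each vertex lies in at most $4^{\theta+\Delta}$ members of $\mathcal P$:}
Fix $X_0\subseteq X$ of size $2\theta$. A set $P\subseteq V(G_0)$ with $|N_0(P)|\le\Delta$ has fewer than $\theta$ neighbours in $G$. By~\eqref{solid}, it is light if and only if $|P\cap X_0|<\theta$. So a member $P$ of $\mathcal P$ containing $v$ is one of the maximal sets of Lemma~\ref{important} in $G_0$, with $S=\{v\}$, $W=X_0\setminus(P\cup Z)$ and $q=\Delta$. There are at most $4^\theta$ choices for $W$.

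\paragraph{Each $P\in\mathcal P$ has $|P\cap C_0|\le m$:}
Suppose that $P'\in\mathcal P$ and that $N_0(P')$ meets $P$. Then $P'\ne P$, so $P'\not\subseteq P$. Since $P'$ is connected and meets $N_0[P]$, it meets $N_0(P)$. There are at most $\Delta4^{\theta+\Delta}$ such sets $P'$, and each contributes at most $\Delta$ vertices to $C_0$.

\paragraph{The components and the torso:}
A component $D$ of $G-C$ is contained in every $P\in\mathcal P$ for which it meets $N_0[P]$. There is at least one such $P$. So $D$ is light and $|N(D)|\le\zeta+\Delta+m$, which gives~\eqref{progress}.

Now let $P\in\mathcal P$. Every component of $G-C$ with a neighbour in $P$ lies in $P$. Hence, in $\torso{G}{C}-Z$, all neighbours of $P\cap C_0$ lie in $N_0(P)$. The sets $P\cap C_0$ cover $C_0$, so Lemma~\ref{merge} gives $\torso{G}{C}-Z\in\B_{\Delta,m}$. This completes the proof of Lemma~\ref{local}.

\subsection{Finalizing the Proof of Theorem~\ref{structure}}

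Let $k=2k_0$. We prove the following by induction on $|V(G)|$. If $G$ has no subdivision of $H$ and $|X|\le k_0$, then $G$ has a rooted tree-decomposition witnessing $G\in\D_{\Delta,k}$ whose root bag contains $X$, and the root torso keeps the required form when $X$ is made a clique.

If $|V(G)|\le k_0$, use one bag. Otherwise enlarge $X$ to size $k_0$, and apply Lemma~\ref{local}. For each component $D$ of $G-C$, let $X_D=N(D)\cup(D\cap X)$. By~\eqref{progress}, $|X_D|<k_0$, so $N[D]$ misses a vertex of $X$. Apply induction to $G[N[D]]$ and $X_D$. Attach the resulting decompositions to a new root with bag $C\cup X$.

The new adhesions are the sets $X_D$, so the torsos at non-root nodes have the required form. Deleting $X\cup Z$ from the root torso leaves a subgraph of $\torso{G}{C}-Z$. Since $|X\cup Z|$, $3p$ and $m$ are all at most $k$, the induction is complete.\qed

\section{Words for Weighted Bounded-Degree Graphs}\label{secwords}

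In this section the implied constants depend only on $\Delta$. We will use the following lemma with $q=2$ for labels and with $q=\Delta$ for subgraph-universal graphs.

\begin{lem}\label{words}
Let $2\le q\le\Delta$, $N\ge2$ and $L=\lceil\frac1q\log N\rceil$. Let $F,F_1,\dots,F_\Delta$ be as in Lemma~\ref{thin}, and let $\psi$ assign positive integer weights of sum at most $N$ to $V(F)$. Then each vertex $w$ can be given a \emph{level} $s(w)\in\{0,\dots,L\}$ and words $x_1(w),\dots,x_\Delta(w)\in\{0,1\}^{L-s(w)}$ such that:
\begin{enumerate}[nosep,label=\rm(W\arabic*)]
\item $\psi(w)\le2^{q(s(w)+1)}$.
\item If $ww'\in E(F_i)$, then $|s(w)-s(w')|=O(1)$, and $x_i(w)$ and $x_i(w')$ disagree in at most four of their common positions. Each such position $t$ satisfies $\min\{t,L-t\}\le s(w)^2$.
\item For each level $s$ and each set $I$ of $q$ indices, at most $2^{O(\sqrt{1+\min\{s,L-s\}})}$ vertices of level $s$ share any one value of $(x_i(w))_{i\in I}$.
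\end{enumerate}
\end{lem}

\begin{proof}
For $0\le t\le L$, let
\[
r(t)=\bigl\lceil\sqrt{1+\min\{t,L-t\}}\,\bigr\rceil\qquad\text{and}\qquad \pi_t=2^{(q+1)r(t)} .
\]
The function $r$ takes each value $j\ge1$ at most $2(2j-1)$ times. Hence $\sum_t2^{-r(t)}=O(1)$ and $\sum_t1/\pi_t\le\sum_{j\ge1}2(2j-1)8^{-j}<1$.

\paragraph{The blocks:}
By Kraft's inequality there is a prefix-free code whose $t$-th codeword has length $\log\pi_t$. Let $\Pi_t$ be the set of non-negative integers whose binary expansion, read from the least significant bit and padded with zeros, starts with this codeword. Then $\Pi_t$ is a residue class modulo $\pi_t$, and these classes are pairwise disjoint.

For $1\le t\le L$, cut the ordering of $F_i$ after every place in $\Pi_t$. The resulting intervals are the \emph{$(i,t)$-blocks}, and each has at most $\pi_t$ vertices. An edge of $F_i$ is \emph{$(i,t)$-cut} if its ends lie in different $(i,t)$-blocks. For fixed $i$, an edge is $(i,t)$-cut for at most four values of $t$. For fixed $i$ and $t$, at most $8(N/\pi_t+1)$ vertices are incident with an $(i,t)$-cut edge.

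\paragraph{The levels:}
Obtain $\psi_1$ from $\psi$ by adding, for every pair $(i,t)$, the weight $2^{qr(t)}$ to each vertex incident with an $(i,t)$-cut edge. The total weight added is at most
\[
8\Delta N\sum_t2^{-r(t)}+8\Delta L\,2^{O(\sqrt L)}=O(N).
\]
Define
\[
\psi_2(w)=\sum_{w'}\psi_1(w')(2\Delta)^{-\dist_F(w,w')}\qquad\text{and}\qquad s(w)=\min\bigl\{L,\lfloor\tfrac1q\log\psi_2(w)\rfloor\bigr\}.
\]
The sum of $\psi_2$ is at most twice that of $\psi_1$. So the number of vertices of level $s$ is
\begin{equation}\label{levelcount}
O(N2^{-qs})=O(2^{q(L-s)}).
\end{equation}
Property (W1) holds because $\psi(w)\le\min\{\psi_2(w),N\}$. The values of $\psi_2$ at adjacent vertices differ by a factor of at most $2\Delta$, so their levels differ by $O(1)$. If $w$ is incident with an $(i,t)$-cut edge, then $s(w)\ge\min\{L,r(t)\}$, and hence $\min\{t,L-t\}\le s(w)^2$.

\paragraph{The bits:}
We construct words of length $L$, and then keep the first $L-s(w)$ bits of each word of $w$. Bit $t$ of word $i$ will be constant on each $(i,t)$-block, which completes (W2). We choose the bits in order of increasing $t$, and for each $t$ in order of increasing $i$.

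At any moment, for a set $I$ of $q$ indices, an \emph{$I$-cell} is a maximal set of vertices that have the same level and agree on all bits chosen so far in the words indexed by $I$. To choose bit $t$ of word $i$, form a matrix with a row for each $I\ni i$ and each $I$-cell, and a column for each $(i,t)$-block. Each entry is the size of the intersection of the cell and the block. Every column has sum at most $2^\Delta\pi_t$. By Lemma~\ref{bf}, we can assign bits to the blocks so that each of these cells, of size $z$ say, splits into two parts of size at most $z/2+2^\Delta\pi_t$.

Fix $I$ and $s$, and put $l=L-s$. The $I$-cells are split $q$ times for each $t$. By~\eqref{levelcount}, once the first $l$ bits of all words are chosen, each $I$-cell of level $s$ has size at most
\[
O(1)+2^{\Delta+1}\sum_{t=1}^{l}\pi_t\,2^{-q(l-t)} .
\]
Since $r(t)\le r(l)+\sqrt{l-t}+1$, this is $O(\pi_l)$. This proves (W3).
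\end{proof}

\section{Mixed Labelling with Two Exponents -- Proof of Theorem~\ref{technical}(a)}\label{seclabels}

Fix $k$, and put $c=\Delta/2\ge\frac32$. The following definition adapts the weighted mixed labelling schemes of~\cite{DGJa}.

An \emph{instance} for a class consists of a graph $J^+$ in the class, a spanning subgraph $J$ of $J^+$, a positive integer $n\ge|V(J)|$, and a set of \emph{marked} cliques of $J^+$ with positive integer weights $\omega(K)$ of sum at most $n$. Write
\[
y(K)=\log\bigl(n/\omega(K)\bigr).
\]
The class has a \emph{$\gamma$-scheme} if there are testers $A,I$ and constants $\lambda_1,\lambda_2$ as follows. For every instance there are distinct labels $\mu(v)$ for the vertices, and an ordering and a label $\mu(K)$ for each marked clique, such that:
\begin{enumerate}[nosep,label=(M\arabic*)]
\item $A(\mu(u),\mu(v))=1$ if and only if $uv\in E(J)$;
\item for all $i\ge1$, $I(\mu(K),i,\mu(v))=1$ if and only if $v$ is the $i$-th vertex of $K$;
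\item $|\mu(v)|\le c\log n+\lambda_1$;
\item $|\mu(K)|\le\gamma\,y(K)+\lambda_2$.
\end{enumerate}
By (M2), distinct marked cliques have distinct labels. The empty clique can be given a reserved label at a cost of one bit, so we ignore it in the next two proofs.

\subsection{Graphs with an Excluded Minor}

The error term in Theorem~\ref{mixed} depends on the size of the graph, whereas (M4) allows dependence only on $y(K)$. We therefore apply the theorem at several scales.

\begin{lem}\label{minorscheme}
The class $\M_k$ has a $(c-\frac13)$-scheme.
\end{lem}

\begin{proof}
Let $j^*\ge0$ be least with $16^{j^*+1}\ge\log n$. Put $y_j=16^j$ for $0\le j<j^*$, and $y_{j^*}=\log n$. Then $\sum_jy_j\le\frac{16}{15}\log n$. The \emph{scale} of a marked clique $K$ is the least $j$ with $y(K)\le y_j$. It satisfies $y_j\le256(y(K)+1)$.

Let $V_{j^*}=V(J)$. For $j<j^*$, let $V_j$ be the union of the marked cliques of scale $j$. In both cases $|V_j|\le k2^{y_j}$. On $V_j$, define
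\[
\psi_j(v)=n2^{-y_j}+\sum_{K\ni v}\omega(K).
\]
These weights have sum at most $2kn$. For each non-empty $V_j$, apply Theorem~\ref{mixed} to $J^+[V_j]$, $J[V_j]$ and $\psi_j$, with a small fixed $\varepsilon$. Call the result $(\mu_j,\kappa_j)$.

The label of a vertex $v$ lists the pairs $(j,\mu_j(v))$ for which $v\in V_j$. Including the cost of~\eqref{elias}, such a pair takes at most $(1+2\varepsilon)y_j+O(1)$ bits. Since $j^*=o(\log n)$, the label has at most $\frac32\log n+O(1)$ bits when $\varepsilon$ is small. Adjacency is tested using the entries for $j^*$.

The label of a clique $K$ of scale $j$ lists $j$, $\mu_j(K)$, and the strings $\kappa_j(K,u)$ for $u\in K$ in order. For small $\varepsilon$, its length is at most
\[
y(K)+(k+1)\varepsilon y_j+O(\log(y_j+2))\le\tfrac76\,y(K)+O(1).
\]
The identity tester rejects a vertex that has no entry for $j$, and otherwise applies the tester of Theorem~\ref{mixed}. Finally, $\frac76\le c-\frac13$.
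\end{proof}

\subsection{Blow-Ups of Bounded-Degree Graphs}

\begin{lem}\label{degreescheme}
The class $\B_{\Delta,k}$ has a $(c-\frac13)$-scheme.
\end{lem}

\begin{proof}
Take a partition of $J^+$ as in the definition of $\B_{\Delta,k}$.

\paragraph{Shrinking the cliques:}
Choose a maximal family of disjoint $\Delta$-cliques in the quotient, and merge each into one part. A vertex of a $\Delta$-clique has at most one neighbour outside it, so the new quotient $F$ still has maximum degree at most $\Delta$. The new parts have size at most $\Delta k$.

Every $\Delta$-clique of the old quotient meets a chosen clique. It does so in at least two vertices, because $2(\Delta-1)>\Delta$. Every $(\Delta+1)$-clique is a component, so it contains a chosen clique. Consequently, \emph{every clique of $J^+$ meets at most $\Delta-1$ of the new parts}.

\paragraph{The identifiers:}
Give each part $w$ the weight $\psi(w)=1+\sum_{K\cap w\neq\emptyset}\omega(K)$. Apply Lemma~\ref{words} to $F$ with $q=2$ and $N=\Delta n$. Each vertex of $J$ inherits the level and the words of its part.

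For indices $i<j$, give distinct numbers $\kappa_{ij}(v)=1,2,\dots$ to the vertices that share a value of $(x_i(v),x_j(v))$. These vertices have a common level $s$. By (W3), each number has $O(\sqrt{1+\min\{s,L-s\}})$ bits. Call the tuples
\[
\bigl(i,\,j,\,x_i(v),\,x_j(v),\,\kappa_{ij}(v)\bigr)
\]
the \emph{identifiers} of $v$. No two vertices share an identifier.

Suppose that the parts of $u$ and $v$ are equal or adjacent in $F_i$. By (W2), $x_i(u)$ can be recovered from $x_i(v)$ and a \emph{patch}. The patch gives the difference in length, $O(1)$ bits to append, and at most four positions to flip.

\paragraph{The vertex label $\mu(v)$:}
Let $s=s(v)$. The label is a self-delimiting header followed by the concatenation of $x_1(v),\dots,x_\Delta(v)$. The header contains $s$ and all the numbers $\kappa_{ij}(v)$. For each of the $O(1)$ neighbours $u$ of $v$ in $J$, choose $i<j$ such that the parts of $u$ and $v$ are equal, or adjacent in both $F_i$ and $F_j$. The header also contains $i$, $j$, $\kappa_{ij}(u)$ and the two patches.

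A position $t$ in a patch is written as $\min\{t,L-t\}\le s^2$, together with one bit saying which term is smaller. The tester can decode this, since it reads $s$ from the header and $L-s$ from the length of the remainder. The header has $O(\sqrt{s+1})$ bits, so
\[
|\mu(v)|\le\Delta(L-s)+O(\sqrt{s+1})\le\Delta L+O(1)=c\log n+O(1).
\]

\paragraph{Adjacency testing:}
The label of $v$ determines all identifiers of $v$, and one identifier of each of its neighbours. The tester checks whether one of the latter is an identifier of the other vertex.

\paragraph{The clique label $\mu(K)$:}
Let $K'$ be the set of parts that meet $K$. It is a clique of $F$ with $|K'|\le\Delta-1$. Say that the word $x_i(w')$ \emph{serves} a part $w$ if $w=w'$ or $ww'\in E(F_i)$. We choose at most $\Delta-1$ words of parts in $K'$ so that every part in $K'$ is served by two words with different indices.

If $|K'|=1$, take two words of that part. Otherwise split $K'$ into pairs and at most one triple. Each edge of $F$ has a set of two indices, those of the graphs $F_i$ containing it.
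\begin{itemize}[nosep]
\item For a pair, take the two words of one end that have these indices.
\item For a triple whose three index sets are equal, take the corresponding two words of any one part.
\item For any other triple, the three index sets have distinct representatives by Hall's theorem. For each edge, take the word of one end with the representative index.
\end{itemize}
This uses at most $|K'|$ words.

The label $\mu(K)$ lists the chosen words. For each $v\in K$ in order, it then specifies two chosen words that serve the part of $v$, their indices $i<j$, the two patches, and $\kappa_{ij}(v)$. Positions are now written in binary. By (W1), every word of a part in $K'$ has length at most $\frac12y(K)+O(1)$. Hence
\[
|\mu(K)|\le\tfrac{\Delta-1}{2}\,y(K)+O\bigl(\sqrt{y(K)+1}\bigr)\le\bigl(c-\tfrac13\bigr)y(K)+O(1).
\]

\paragraph{Identity testing:}
The label $\mu(K)$ determines an identifier of the $i$-th vertex of $K$. The tester checks whether this is an identifier of $v$.
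\end{proof}

\subsection{Adding Apex Vertices}

The point of the next lemma is that the additive constant for cliques does not depend on the number of apex vertices. That cost is moved to the vertex labels, where the recursion pays it only once.

\begin{lem}\label{apex}
For every $a$, the class $\A_a$ has a $(c-\frac14)$-scheme with $\lambda_2=2$.
\end{lem}

\begin{proof}
Let $J^+-Z$ be the disjoint union of $J_1\in\M_k$ and $J_2\in\B_{\Delta,k}$, where $|Z|\le a$. Mark the non-empty sets $K\setminus Z$ in $J_1$ and $J_2$, adding the weights of cliques that give the same set. Apply Lemmas~\ref{minorscheme} and~\ref{degreescheme} with the same $n$.

Prefix each vertex label with a header of constant length. It says which of $Z,J_1,J_2$ contains the vertex, gives its number if it lies in $Z$, and records its neighbours in $Z$. Prefix each clique label with a header that records $K\cap Z$ and which graph, if any, contains $K\setminus Z$. Order $K\cap Z$ first. This is a $(c-\frac13)$-scheme for $\A_a$, with some constant $\lambda\ge0$ in (M4).

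Call a marked clique \emph{heavy} if $y(K)\le12\lambda$. There are at most $2^{12\lambda}$ heavy cliques. Rank them by decreasing weight, and give the one of rank $r$ the label $0\bin(r)$. Since $r\le n/\omega(K)$, this label has at most $y(K)+2$ bits. Prefix each vertex label with a table giving the ranks of the heavy cliques that contain the vertex, and its position in each. The table has constant size, and it provides the identity test for heavy cliques.

Give every other marked clique its old label preceded by $1$. The length is at most $1+(c-\frac13)y(K)+\lambda\le1+(c-\frac14)y(K)$.
\end{proof}

\subsection{Finalizing the Proof of Theorem~\ref{technical}(a)}

Choose $\beta\ge2$, depending only on $\Delta$ and $k$, such that
\begin{equation}\label{slack}
4\log(cy+4)+2k+6\le y/4\qquad\text{for all }y\ge\log\beta .
\end{equation}
Then take the scheme $(A,I)$ of Lemma~\ref{apex} for $\A_{6k\beta}$, with its constant $\lambda_1$. By induction on $n$, we give each $n$-vertex graph $G\in\D_{\Delta,k}$ labels $\ell_G(v)$ of length at most $c\log n+\lambda_1+1$.

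Let $C$ be given by Lemma~\ref{separator}. Apply the scheme to $J^+=\torso{G}{C}$, $J=G[C]$ and $n$. The marked cliques are the sets $N(D)$, where $D$ is a component of $G-C$. The weight $\omega(K)$ is the total size of the components with neighbourhood $K$.

\paragraph{The labels:}
For $v\in C$, let $\ell_G(v)=0\,\mu(v)$. This has the required length.

Now let $v$ lie in a component $D$ of $G-C$, and put $K=N(D)$. Let $r$ be the rank of $D$, by decreasing size, among the components with neighbourhood $K$. Then $r\le\omega(K)/|D|$. Let $\alpha(v)$ be the $2k$-bit string whose $i$-th bit says whether $v$ is adjacent to the $i$-th vertex of $K$. Define
\[
\ell_G(v)=1\,\langle\mu(K)\rangle\,\langle\bin(r)\rangle\,\alpha(v)\,\ell_{G[D]}(v).
\]
Put $y=\log(n/|D|)\ge\log\beta$. Since $c-\frac14\ge1$,
\[
|\mu(K)|+|\bin(r)|\le\bigl(c-\tfrac14\bigr)\log\frac{n}{\omega(K)}+\log\frac{\omega(K)}{|D|}+3\le\bigl(c-\tfrac14\bigr)y+3 .
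\]
By~\eqref{elias} and~\eqref{slack}, the part of the label before $\ell_{G[D]}(v)$ has length at most
\[
\bigl(c-\tfrac14\bigr)y+4\log(cy+4)+2k+6\le cy .
\]
Therefore $|\ell_G(v)|\le cy+c\log|D|+\lambda_1+1=c\log n+\lambda_1+1$. The pair $(\mu(K),r)$ determines $D$, so the labels are distinct.

\paragraph{Adjacency testing:}
There are three cases.
\begin{itemize}[nosep]
\item If both labels start with $0$, apply $A$.
\item If both start with $1$, compare the pairs $(\mu(K),r)$. If they differ, the vertices lie in different components of $G-C$ and are not adjacent. Otherwise recurse on the final fields.
\item If $\ell_G(u)$ starts with $0$ and $\ell_G(v)$ with $1$, then $u$ and $v$ are adjacent exactly when $I(\mu(K),i,\mu(u))=1$ for some $i$ whose bit in $\alpha(v)$ is $1$.\qed
\end{itemize}

\section{Sparse Universal Graphs -- Proof of Theorem~\ref{technical}(b)}\label{secsparse}

Fix $k$, and put $\eta=2-2/\Delta\ge\frac43$. Clique labels are now replaced by places at which smaller universal graphs can be attached.

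An \emph{$n$-host} for a class is a graph $\Gamma$ together with a set of \emph{ports}. Each port $z$ has a positive integer capacity $\capa(z)$ and a set $N(z)\subseteq V(\Gamma)$. We require the following for every graph $J$ in the class with at most $n$ vertices, and every set of non-empty marked cliques of $J$ with positive integer weights of sum at most $n$. There is an embedding of $J$ in $\Gamma$ as a subgraph, and an assignment of distinct ports $z_K$ to the marked cliques, such that $\capa(z_K)\ge\omega(K)$ and $N(z_K)$ contains the image of $K$.

\begin{lem}\label{hosts}
For all large $n$, each of $\B_{\Delta,k}$ and $\M_k$ has an $n$-host with
\[
|V(\Gamma)|+\sum_z\capa(z)\le n^{1+o(1)}\qquad\text{and}\qquad |E(\Gamma)|+\sum_z\capa(z)^{7/6}\,|N(z)|=O(n^\eta).
\]
\end{lem}

\begin{proof}
We treat the two classes separately.

\paragraph{The class $\B_{\Delta,k}$:}
We use Lemma~\ref{words} with $q=\Delta$ and $N=(\Delta+2)n$. A \emph{site} of level $s$ consists of $\Delta$ words of length $L-s$ and a positive integer no larger than the bound in (W3). Two sites are adjacent if their levels and words satisfy the conclusion of (W2), in both directions, for at least two indices $i$. The number $n_s$ of sites of level $s$, and the maximum size $d_s$ of the closed neighbourhood of such a site, satisfy
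\[
n_s\le2^{\Delta(L-s)+O(\sqrt{s+1})}\qquad\text{and}\qquad d_s\le2^{(\Delta-2)(L-s)+O(\sqrt{s+1})}.
\]
Let $\Gamma$ be the strong product of this graph with $K_k$. Give each site of level $s$ a set of $2^{(\Delta+1)k}$ ports of capacity $2^{\Delta(s+1)}$. For each of them, $N(z)$ consists of the vertices of $\Gamma$ over the closed neighbourhood of the site.

Given $J$ and its marked cliques, let $F$ be the quotient from the definition of $\B_{\Delta,k}$. Weight its vertices by $\psi(w)=1+\sum_{K\cap w\ne\emptyset}\omega(K)$. A clique meets at most $\Delta+1$ parts, so the sum is at most $N$. By (W2) and (W3), $F$ embeds in the graph of sites, and so $J$ embeds in $\Gamma$. Assign each marked clique to a port at the site of a part that it meets. At most $2^{(\Delta+1)k}$ cliques meet any one part, and the capacity suffices by (W1).

The first sum in the lemma is $O(\sum_sn_s2^{\Delta s})=n2^{O(\sqrt{\log n})}$. The second is
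\[
O\Bigl(\sum_sn_sd_s2^{7\Delta s/6}\Bigr)=O\bigl(2^{(2\Delta-2)L}\bigr)\sum_s2^{-(5\Delta/6-2)s+O(\sqrt{s+1})}=O(n^\eta),
\]
since $5\Delta/6>2$.

\paragraph{The class $\M_k$:}
Let $\Gamma$ be given by Theorem~\ref{minorsparse} for $\M_{k+1}$ and $2n$ vertices. For each integer $j$ with $0\le j\le\log n$, choose $R_j\subseteq V(\Gamma)$ by including each vertex independently with probability $\min\{1,2^{-j}\log^2n\}$. For each $v\in R_j$, create a port $z$ with $\capa(z)=2^{j+1}$ and $N(z)=N_\Gamma(v)$.

Consider $r$ non-empty sets of at most $k$ vertices of $\Gamma$, and let $W$ be the union of their common neighbourhoods. If $|W|\ge r2^j$, then by Chernoff's bound the probability that $|W\cap R_j|<r$ is at most $\exp(-r\log^2n/8)$. There are $\exp(O(r\log n))$ choices for the $r$ sets. So with probability $1-o(1)$, every such $W$ has $|W\cap R_j|\ge r$, for all $r$ and $j$.

The expected values of the two sums in the lemma are at most $n^{1+o(1)}$ and $n^{7/6+o(1)}$. By Markov's inequality, we may fix the sets $R_j$ so that the preceding property and both bounds hold.

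Given $J$ and its marked cliques, add $\omega(K)$ new vertices with neighbourhood $K$ for each marked clique $K$. The result has at most $2n$ vertices. It is obtained by clique-sums from $J$ and complete graphs on at most $k$ vertices, so it lies in $\M_{k+1}$ and embeds in $\Gamma$. The images of any $r$ marked cliques with weights in $[2^j,2^{j+1})$ give a set $W$ of size at least $r2^j$. By Hall's theorem, the cliques in this weight range can be assigned distinct suitable ports from $R_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{technical}(b)]
We construct graphs $U_n$ that contain every graph in $\D_{\Delta,k}$ with at most $n$ vertices. For $n$ below a large constant $n_0$, let $U_n=K_n$. Otherwise put $M=\lfloor n^{5/6}\rfloor$, and build $U_n$ from:
\begin{itemize}[nosep]
\item the two $n$-hosts of Lemma~\ref{hosts};
\item for each port $z$, a copy of $U_{\min\{\capa(z),M\}}$ joined completely to $N(z)$;
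\item $\lceil n/M\rceil+1$ further copies of $U_{2M}$; and
\item $\lceil8kn^{1/6}\rceil$ \emph{dominating} vertices, adjacent to all other vertices.
\end{itemize}

\paragraph{The embedding:}
Let $G\in\D_{\Delta,k}$ have at most $n$ vertices. Apply Lemma~\ref{separator} with $\beta=n^{1/6}$, and let $Z$ be the exceptional set of $\torso{G}{C}$. Group the components $D$ of $G-C$ according to the clique $K=N(D)\setminus Z$, and let $\omega(K)$ be the total size of the group. Mark $K$ if it is non-empty and $\omega(K)\le M$.

Embed $\torso{G}{C}-Z$ in the two hosts, and embed the group of each marked clique in the copy attached to its port. The remaining components have size at most $M$, so they can be packed greedily into the copies of $U_{2M}$. Finally, place $Z$ on dominating vertices, and move there every vertex of a clique with $\omega(K)>M$. This needs at most $6kn^{1/6}+2kn^{1/6}$ dominating vertices. All edges of $G$ are now present.

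\paragraph{The size:}
Let $U_{m_1},U_{m_2},\dots$ be the smaller copies used in $U_n$. We have $m_i\le2M$ and $\sum_im_i\le n^{1+o(1)}$. Hence $\sum_im_i^\alpha=o(n^\alpha)$ for each fixed $\alpha>1$. Choose $n_0$ so that, for $n\ge n_0$, we have $2M<n$ and $\sum_im_i^\alpha\le n^\alpha/2$ for both $\alpha=\frac76$ and $\alpha=\eta$.

We claim that $|V(U_n)|\le\Lambda n^{7/6}$ and $|E(U_n)|\le\Lambda'n^\eta$ for suitable constants. By induction and Lemma~\ref{hosts},
\[
|V(U_n)|\le O(n^{7/6})+\tfrac12\Lambda n^{7/6},
\]
which gives the first claim when $\Lambda$ is large. The hosts and their joins to the smaller copies have $O(\Lambda n^\eta)$ edges. The dominating vertices are incident with $O(\Lambda n^{4/3})$ edges. So
\[
|E(U_n)|\le O(\Lambda n^\eta)+\tfrac12\Lambda'n^\eta,
\]
which gives the second claim when $\Lambda'$ is large compared with $\Lambda$.
\end{proof}

\section{Discussion}\label{discussion}

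When $H$ has maximum degree exactly $\Delta+1$, the degree in Theorem~\ref{structure} cannot be lowered, because no class $\D_{\Delta-1,k}$ contains all graphs of maximum degree $\Delta$. For $\Delta\ge4$, this follows from Theorem~\ref{technical}(a) and Butler's lower bound. For $\Delta=3$, it holds because $\D_{2,k}$ excludes a minor.

This paper does not improve the bounds of~\cite{DGJa,DGJb} for classes that exclude a minor. In particular, it does not address the conjecture of Gavoille and Labourel~\cite{GL} that $\log n+O(1)$ bits suffice there. Our recursion needs clique labels with a smaller leading constant than vertex labels. Since distinct cliques need distinct labels, this is impossible when the target constant is $1$.

We have not tried to optimize the dependence of the constants on the excluded graph, and the best additive term for graphs with no $K_t$-subdivision is left open. The graph in Theorem~\ref{sparse} has $O(n^{7/6})$ vertices. It would be interesting to achieve the same number of edges on exactly $n$ vertices.

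\end{document}
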